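\documentclass[11pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\Sn{\mathfrak{S}_n}
\newcommand\Var{\mathrm{Var}}
\newcommand\sh{\mathrm{sh}}
\newcommand\ct{\mathrm{ct}}
\newcommand\Fb{\overline{F}}
\newcommand\D{\mathcal{D}}
\newcommand\ind{\mathbf{1}}

\title{Effect of a transposition on the Robinson--Schensted shape\\ of a random permutation}
\author{Claude}
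\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhatnagar and Linial showed that exchanging two adjacent letters of a permutation of $n$ can move up to $\sqrt{n/2}$ boxes of its Robinson--Schensted shape, and asked what happens for a random permutation. We prove that the expected number of rows travelled by the boxes is exactly $1$, for every $n$ and every position of the exchange. In particular, at most one box moves on average. The probability that the shape changes at all, maximised over the position, has order exactly $n^{-1/4}$. We rely on two exact summation formulas and on a sub-Gaussian estimate for Schensted insertion, which comes from the determinantal structure of the Poissonised Plancherel measure.
\end{abstract}

\section{Introduction}

The Robinson--Schensted correspondence attaches to a permutation $\sigma \in \Sn$ two standard Young tableaux $P(\sigma)$ and $Q(\sigma)$ with a common shape $\sh(\sigma)$. By Greene's theorem~\cite{greene}, this partition records the largest size of a union of $k$ increasing subsequences of $\sigma$, for every $k$. When $\sigma$ is uniform, the shape follows the \emph{Plancherel measure}, whose asymptotics are known at the global scale~\cite{logan-shepp,vk77} and at the local scale~\cite{boo,johansson}.

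These results concern one permutation at a time. How close are the shapes of two close permutations? Let $s_i$ be the transposition $(i,i+1)$. For two partitions $\lambda,\mu$ of $n$, the number of boxes that must be moved to turn $\lambda$ into $\mu$ is
\[
\Delta(\lambda,\mu) \coloneqq \frac12\sum_{k\geq1}|\lambda_k-\mu_k|.
\]
Bhatnagar and Linial~\cite{bl} proved the sharp bound $\Delta\bigl(\sh(\sigma),\sh(\sigma s_i)\bigr) \leq \sqrt{n/2}$. (They multiply on the left, which is equivalent since $\sh(\sigma^{-1})=\sh(\sigma)$.) Among their concluding problems, they ask for the expected change when $\sigma$ is random, and for the influence of the position of the transposition. This paper is about these two questions.

It turns out that there is an exact answer once we take into account how far the boxes go. Write $G_k(\lambda)\coloneqq\lambda_1+\dots+\lambda_k$ and define the \emph{transport distance}
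\[
W(\lambda,\mu)\coloneqq\sum_{k\geq1}\bigl|G_k(\lambda)-G_k(\mu)\bigr|.
\]
It is the least total number of rows that the boxes must travel, and $\Delta\leq W$. For $\sigma$ uniform in $\Sn$ and $1\leq i<n$, we denote by $\Delta_i$ and $W_i$ the two distances between $\sh(\sigma)$ and $\sh(\sigma s_i)$. Our first result is the following (see Theorem~\ref{theorem:sum}).

\begin{maintheorem}
\label{main:sum}
For all $n\geq2$ and $1\leq i<n$ we have $\E W_i=1$. In particular, $\E\Delta_i\leq1$.
\end{maintheorem}

This mean is produced by rare events. At an interior position, the exchange is an elementary Knuth move with probability only $\frac12$. Nevertheless, $\sigma$ and $\sigma s_i$ are almost always Knuth equivalent (Theorem~\ref{theorem:probability}).

\begin{maintheorem}
\label{main:probability}
There are absolute constants $c,C>0$ such that, for all $n\geq2$ and $1\leq i<n$,
\[
\PP(\Delta_i\neq0)\leq\PP\bigl(P(\sigma)\neq P(\sigma s_i)\bigr)\leq Cn^{-1/4}.
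\]
The order is sharp: if $i\in\{1,n-1\}$ then $\Delta_i\in\{0,1\}$ and $cn^{-1/4}\leq\E\Delta_i\leq Cn^{-1/4}$.
\end{maintheorem}

Multiplication by a fixed permutation preserves the uniform measure. Hence, a fixed product of $t$ adjacent transpositions moves at most $t$ boxes on average, and with high probability moves none if $t=o(n^{1/4})$.

Although the mean of $W_i$ does not depend on the position, its law does. At a typical position the mean comes from changes of size of order $\sqrt n$, and at the ends such changes essentially never occur (Propositions~\ref{proposition:bulk} and~\ref{proposition:ends}).

\begin{maintheorem}
\label{main:position}
Let $I$ be uniform in $\{1,\dots,n-1\}$ and independent of $\sigma$. For all $\varepsilon>0$ we have
\[
\E\bigl[W_I\ind_{W_I\leq\varepsilon\sqrt n}\bigr]\leq8\sqrt\varepsilon.
\]
Moreover, as $n\to+\infty$ we have $\PP\bigl(W_I>\sqrt n/256\bigr)=\Theta(n^{-1/2})$ and $\E W_I^2=\Theta(\sqrt n)$. On the other hand, for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\PP(W_i>\varepsilon\sqrt n)\leq\exp(-c_\varepsilon\sqrt n)$ for $i\in\{1,n-1\}$ and $n$ large.
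\end{maintheorem}

The closest probabilistic work concerns the insertion of a single letter into a large random tableau. Romik and \'Sniady~\cite{romik-sniady} proved that the value of the letter determines the position of the new box to first order, and Marciniak and \'Sniady~\cite{marciniak-sniady} proved that the fluctuations are Gaussian of order $n^{1/4}$. We borrow from the latter work the \emph{cumulative function} of a tableau, and the idea of computing its moments by inserting monotone sequences. Theorem~\ref{main:probability} needs uniform tail bounds, which we get by summing these moments into a determinant indexed by descent sets, in the manner of~\cite{gessel,boo,johansson}. We also use several times a Cauchy--Schwarz argument of Vershik and Kerov~\cite{vk85}.

Let us say what is not determined here. At an interior position, our results place $\PP(\Delta_i\neq0)$ between constant multiples of $n^{-1/2}$ and $n^{-1/4}$, and $\E\Delta_i$ between a constant multiple of $n^{-1/2}$ and $1$. We obtain the exact order of these two quantities only at the end positions.

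\medskip
The paper is organised as follows. Section~\ref{section:setting} collects the facts that we need about insertion and the Plancherel measure. In Section~\ref{section:sum} we prove Theorem~\ref{main:sum} and a weighted variant. Section~\ref{section:concentration} contains the determinantal estimate, Proposition~\ref{proposition:concentration}. In Section~\ref{section:probability} we combine it with the weighted variant to prove Theorem~\ref{main:probability}. In Section~\ref{section:position} we derive a second summation formula and prove Theorem~\ref{main:position}.

\section{Setting}
\label{section:setting}

\subsection{Insertion}

\paragraph{Partitions}
We identify a partition $\lambda$ with its Young diagram. We write $\ell(\lambda)$ for its number of rows, $\lambda'$ for its conjugate and $f^\lambda$ for its number of standard tableaux. The \emph{content} of the box in row $r$ and column $s$ is $s-r$, and $\ct(\lambda)$ is the sum of the contents of the boxes of $\lambda$. The contents of two addable boxes of $\lambda$ differ by at least $2$. If there is an addable box of content $y$, then $\lambda+y$ denotes the partition obtained by adding it.

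\paragraph{Words}
All our words have distinct real letters. We write $T\leftarrow a$ for the row insertion of $a$ into the tableau $T$, and $B_T(a)$ for the content of the new box. We use the following classical facts (see~\cite{greene,fulton,stanley}).
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:greene} The integer $G_k(\sh(w))$ is the largest size of a union of $k$ increasing subsequences of $w$.
\item\label{R:knuth} If $P(w)=P(w')$ then $P(uwv)=P(uw'v)$ for all words $u,v$. Reversing a word transposes its insertion tableau.
\item\label{R:bumping} Insert $a$ and then $b$ into a tableau. If $a<b$, the second new box is weakly above and strictly to the right of the first. If $a>b$, it is strictly below and weakly to the left.
\end{enumerate}
The next lemma compares the two orders of insertion. Its elementary proof is given in Appendix~\ref{appendix}.

\begin{lemma}
\label{lemma:two}
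Let $T$ be a tableau and let $a<b$.
\begin{enumerate}
\item\label{two:monotone} We have $B_T(a)\leq B_T(b)$.
\item\label{two:commute} If $B_T(a)<B_T(b)$ then $T\leftarrow a\leftarrow b=T\leftarrow b\leftarrow a$. Moreover, $B_{T\leftarrow a}(b)=B_T(b)$ and $B_{T\leftarrow b}(a)=B_T(a)$.
\item\label{two:collide} Assume that $B_T(a)=B_T(b)=y$, and set $y^+\coloneqq B_{T\leftarrow a}(b)$ and $y^-\coloneqq B_{T\leftarrow b}(a)$. Then $y^-<y<y^+$, so the two orders give shapes at distance $\Delta=1$. The only value of the function $B_T$ in the open interval $(y^-,y^+)$ is $y$.
\end{enumerate}
\end{lemma}

In case~\ref{two:collide} we say that $a$ and $b$ \emph{collide} in $T$.

\subsection{Plancherel measure}

\paragraph{Growth process}
Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$. We realise $\sigma$ as the relative order of the word $X_1\cdots X_n$ and set $\lambda^{(m)}\coloneqq\sh(X_1\cdots X_m)$. Each chain $\lambda^{(0)}\subset\dots\subset\lambda^{(m)}$ ending at $\lambda$ has probability $f^\lambda/m!$. Hence $(\lambda^{(m)})_m$ is a Markov chain, which goes from $\nu$ to $\nu+y$ with probability
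\[
p_y(\nu)\coloneqq\frac{f^{\nu+y}}{(|\nu|+1)f^\nu}.
\]
We set $p_y(\nu)\coloneqq0$ if no addable box has content $y$. Kerov's formula~\cite{kerov} can be written
\begin{equation}
\label{equation:kerov}
K_\nu(u)\coloneqq\sum_y\frac{p_y(\nu)}{u-y}=\frac1u\prod_{\square\in\nu}\frac{(u-\ct(\square))^2}{(u-\ct(\square))^2-1}.
\end{equation}

\paragraph{Number of rows}
The number of rows of $\sh(w)$ is the length of a longest decreasing subsequence of $w$. We have
\begin{equation}
\label{equation:rows}
\PP\bigl(\ell(\lambda^{(m)})\geq k\bigr)\leq\frac1{k!}\binom mk,\qquad\E\,\ell(\lambda^{(m)})\leq2\sqrt m.
\end{equation}
The first inequality is a union bound. The second is from~\cite{vk85}: by Cauchy--Schwarz, the $j$-th box opens a new row with probability at most $j^{-1/2}$.

\section{Expected transport}
\label{section:sum}

Fix $1\leq i<n$. Let $w^+$ and $w^-$ be the words obtained from $X_1\cdots X_n$ by putting the letters in positions $i,i+1$ in increasing and in decreasing order respectively. Let $\lambda^\pm\coloneqq\sh(w^\pm)$.

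\subsection{The exact formula}

Every increasing subsequence of $w^-$ is an increasing subsequence of $w^+$. The two words also become equal when one of the two exchanged letters is deleted. By~\ref{R:greene} we obtain
\begin{equation}
\label{equation:zero_one}
G_k(\lambda^+)-G_k(\lambda^-)\in\{0,1\},
\end{equation}
for all $k$. With $\rho(\lambda)\coloneqq\sum_k(k-1)\lambda_k=\sum_{k\geq1}\bigl(|\lambda|-G_k(\lambda)\bigr)$, it follows that
\begin{equation}
\label{equation:W}
W_i=\rho(\lambda^-)-\rho(\lambda^+)\qquad\text{and}\qquad W_i\leq\ell(\lambda^-).
\end{equation}
Thus $\E W_i$ depends only on the laws of $\lambda^+$ and of $\lambda^-$, and not on their joint law.

\begin{lemma}
\label{lemma:response}
Write $\lambda=\lambda^{(n)}$ and let $\epsilon_i$ be the sign of $X_{i+1}-X_i$. For any function $\Phi$ on partitions,
\[
\E\bigl[\Phi(\lambda^+)-\Phi(\lambda^-)\bigr]=2\,\E\bigl[\epsilon_i\Phi(\lambda)\bigr]=\frac{2}{\binom n2}\,\E\bigl[\ct(\lambda)\Phi(\lambda)\bigr].
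\]
In particular, this quantity does not depend on $i$.
\end{lemma}

\begin{proof}
The partition $\lambda^\pm$ has the law of $\lambda$ conditioned on $\epsilon_i=\pm1$, which gives the first equality. By~\ref{R:bumping}, we have $\epsilon_i=-1$ exactly when $i$ is a descent of the recording tableau, and this tableau is uniform given $\lambda$. The number of standard tableaux of shape $\lambda$ with a descent at $i$ is independent of $i$ by~\cite[Proposition 7.19.9]{stanley}, so it equals the number $f^{\lambda/(1,1)}$ of standard skew tableaux of shape $\lambda/(1,1)$. Therefore
\[
\E[\epsilon_i\mid\lambda]=\frac{f^{\lambda/(2)}-f^{\lambda/(1,1)}}{f^\lambda}=\frac{\chi^\lambda(s_1)}{f^\lambda}=\frac{\ct(\lambda)}{\binom n2},
\]
by the branching rule and Frobenius' formula for the irreducible character $\chi^\lambda$ at a transposition~\cite[I.7, Example 7]{macdonald}.
\end{proof}

\begin{theorem}
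\label{theorem:sum}
We have $\E W_i=1$ and $\E\Delta_i\leq1$.
\end{theorem}

\begin{proof}
Column orthogonality gives $\sum_\lambda\chi^\lambda(s_1)^2=n!/\binom n2$, that is, $\E\,\ct(\lambda)^2=\binom n2$. We have $\ct(\lambda)=\rho(\lambda')-\rho(\lambda)$. Conjugation preserves the Plancherel measure and changes the sign of $\ct$, so
\[
-2\,\E\bigl[\ct(\lambda)\rho(\lambda)\bigr]=\E\Bigl[\ct(\lambda)\bigl(\rho(\lambda')-\rho(\lambda)\bigr)\Bigr]=\binom n2.
\]
Now~\eqref{equation:W} and Lemma~\ref{lemma:response} with $\Phi=-\rho$ give $\E W_i=1$. Finally, $\Delta\leq W$ because $\lambda_k=G_k(\lambda)-G_{k-1}(\lambda)$.
\end{proof}

For instance, take $n=3$ and $i=1$. The pairs $\{123,213\}$, $\{132,312\}$ and $\{231,321\}$ give $W_1=1$, $0$ and $2$ respectively.

\subsection{A weighted version}

By Lemma~\ref{lemma:response} we may compute at the position $i=n-1$. Write $\nu\coloneqq\lambda^{(n-2)}$ and $p_y\coloneqq p_y(\nu)$. Given $\nu$, the last two boxes form a horizontal or a vertical domino starting at content $y$ with respective probabilities
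\[
h_y\coloneqq p_y\,p_{y+1}(\nu+y),\qquad v_y\coloneqq p_y\,p_{y-1}(\nu+y).
\]
Two boxes that do not form a domino can be added in both orders, with equal probabilities and opposite signs $\epsilon_{n-1}$. Hence only dominoes contribute to $\E[\epsilon_{n-1}\Phi(\lambda)\mid\nu]$. Since $\E[\epsilon_{n-1}\mid\nu]=0$, we may also subtract $\Phi(\nu)$, and we get
\begin{equation}
\label{equation:domino}
\E\bigl[\Phi(\lambda^+)-\Phi(\lambda^-)\bigr]=2\,\E\sum_y\Bigl(h_y\bigl[\Phi(\nu^{\mathrm h}_y)-\Phi(\nu)\bigr]-v_y\bigl[\Phi(\nu^{\mathrm v}_y)-\Phi(\nu)\bigr]\Bigr),
\end{equation}
where $\nu_y^{\mathrm h}$ and $\nu_y^{\mathrm v}$ are obtained from $\nu$ by adding the corresponding domino.

\begin{corollary}
The lengths of the longest increasing subsequences of $\sigma$ and $\sigma s_i$ differ with probability at most $4/\sqrt{n(n-1)}$.
\end{corollary}

\begin{proof}
Take $\Phi=G_1$. By~\eqref{equation:zero_one} and~\eqref{equation:domino}, the probability is at most $\frac4{n!}\sum_\nu f^\nu f^{\tilde\nu}$, where $\tilde\nu$ is $\nu$ with two more boxes in its first row. By Cauchy--Schwarz, the sum is at most $\sqrt{(n-2)!\,n!}$.
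\end{proof}

\begin{proposition}
\label{proposition:weighted}
Let $\phi:\Z\to\R$ be non-decreasing and let $\Phi(\lambda)\coloneqq\sum_{\square\in\lambda}\phi(\ct(\square))$. Then
\[
\E\bigl[\Phi(\lambda^+)-\Phi(\lambda^-)\bigr]\geq2\,\E\sum_{y\neq z}p_yp_z\frac{\phi(y)-\phi(z)}{y-z}.
\]
\end{proposition}

\begin{proof}
If $p_y\neq0$ then $K_\nu$ has no pole at $y\pm1$. By~\eqref{equation:kerov}, the residue of $K_{\nu+y}$ at $y\pm1$ is $p_{y\pm1}(\nu+y)=\pm\frac12K_\nu(y\pm1)$. Hence
\[
h_y-v_y=\frac{p_y}2\bigl(K_\nu(y+1)+K_\nu(y-1)\bigr)=\sum_{z\neq y}p_yp_z\frac{y-z}{(y-z)^2-1},
\]
where $z$ runs over the contents of the addable boxes of $\nu$. Since $\phi(y-1)\leq\phi(y)\leq\phi(y+1)$, the sum in~\eqref{equation:domino} is at least
\[
2\sum_y\phi(y)(h_y-v_y)=\sum_{y\neq z}p_yp_z\frac{\bigl(\phi(y)-\phi(z)\bigr)(y-z)}{(y-z)^2-1}.
\]
The numerators are non-negative, so replacing the denominators by $(y-z)^2$ gives a lower bound.
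\end{proof}

\section{Concentration of the insertion}
\label{section:concentration}

Let $\theta\geq1$ and let $M$ be a Poisson variable with mean $\theta^2$, independent of the letters. We write $\PP_\theta$ and $\E_\theta$ in this setting. Let $T\coloneqq P(X_1\cdots X_M)$, with shape $\nu$. Setting $s(\lambda)\coloneqq\theta^{|\lambda|}f^\lambda/|\lambda|!$, we have $\PP_\theta(\nu=\lambda)=e^{-\theta^2}s(\lambda)^2$, which is the Poissonised Plancherel measure.

The first inequality of~\eqref{equation:rows} gives $\PP_\theta(\ell(\nu)\geq k)\leq\theta^{2k}/k!^2$. Thus $\E_\theta2^{\ell(\nu)}\leq\sum_k(2\theta^2)^k/k!^2\leq e^{3\theta}$, and for all $r\in\Z$,
\begin{equation}
\label{equation:rows_poisson}
\PP_\theta(\nu_1>r)=\PP_\theta\bigl(\ell(\nu)>r\bigr)\leq2^{-r}e^{3\theta}.
\end{equation}

Following~\cite{marciniak-sniady}, for $x\in\Z$ we let $F(x)$ be the measure of $\{a\in[0,1]:B_T(a)\leq x\}$. By Lemma~\ref{lemma:two}\ref{two:monotone}, we have $B_T(a)\leq x$ if $a<F(x)$, and $B_T(a)>x$ if $a>F(x)$. The function $\Fb(x)\coloneqq\E_\theta F(x)$ is non-decreasing, with limits $0$ and $1$.

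\subsection{Moments}

We write $\mu\prec_x\Lambda$ if $\Lambda/\mu$ is a vertical strip, possibly empty, all of whose contents are at most $x$.

\begin{lemma}
\label{lemma:moments}
For any partition $\mu$ and any $k\geq0$,
\[
\frac1{k!}\E_\theta\bigl[F(x)^k\ind_{\nu=\mu}\bigr]=e^{-\theta^2}\theta^{-k}\sum_{\substack{\Lambda\,:\,\mu\prec_x\Lambda\\|\Lambda/\mu|=k}}s(\mu)s(\Lambda).
\]
Moreover, $1-F(x)$ has the same law as $F(-x-1)$, and
\begin{equation}
\label{equation:steps}
\Fb(x)-\Fb(x-1)\leq\theta^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Given $T$, the quantity $F(x)^k/k!$ is the probability that $X_{M+1}>\dots>X_{M+k}$ and $B_T(X_{M+1})\leq x$. By~\ref{R:bumping}, this means that the next $k$ boxes form a vertical strip with contents at most $x$, filled from top to bottom. With $m=|\mu|$, a given strip $\Lambda/\mu$ arises in this way with probability
\[
e^{-\theta^2}\frac{\theta^{2m}}{m!}\cdot\frac{f^\mu f^\Lambda}{(m+k)!}=e^{-\theta^2}\theta^{-k}s(\mu)s(\Lambda).
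\]
Using increasing letters instead, we get the same formula for $1-F(x)$, with horizontal strips whose contents are at least $x+1$. By conjugation, the bounded variables $1-F(x)$ and $F(-x-1)$ have the same moments. Finally, the case $k=1$ gives $\Fb(x)-\Fb(x-1)=\theta^{-1}e^{-\theta^2}\sum_\mu s(\mu)s(\mu+x)$. The map $\mu\mapsto\mu+x$ is injective, so~\eqref{equation:steps} follows from Cauchy--Schwarz.
\end{proof}

\subsection{A determinantal bound}

\begin{proposition}
\label{proposition:concentration}
For all $\theta\geq1$, $x\in\Z$ and $\delta>0$,
\[
\PP_\theta\bigl(|F(x)-\Fb(x)|\geq\delta\bigr)\leq8\exp\left(-\frac{\theta\delta^2}{24}\right).
\]
\end{proposition}

\begin{proof}
Let $0\leq\alpha\leq\theta$ and $z\coloneqq\alpha/\theta$. By Lemma~\ref{lemma:moments},
\begin{equation}
\label{equation:laplace}
\E_\theta e^{\alpha F(x)}=e^{-\theta^2}\sum_{\mu\prec_x\Lambda}s(\mu)s(\Lambda)z^{|\Lambda/\mu|}.
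\end{equation}
Set $N\coloneqq\lceil10\theta\rceil$. If $\ell(\Lambda)>N$ and $|\Lambda/\mu|=k$ then $\ell(\mu)>N-k$. Since $F(x)\leq1$, Lemma~\ref{lemma:moments} and~\eqref{equation:rows_poisson} show that these terms contribute at most
\begin{equation}
\label{equation:long}
\sum_{k\geq0}\frac{\alpha^k}{k!}2^{k-N}e^{3\theta}\leq2^{-N}e^{5\theta}\leq1.
\end{equation}

We encode a partition $\lambda$ with at most $N$ rows by its \emph{descent set}
\[
\D(\lambda)\coloneqq\{\lambda_j-j:1\leq j\leq N\}\subseteq\Z_{\geq-N},
\]
listed in decreasing order. Let $V$ be the matrix with entries $V(y,j)\coloneqq\theta^{y+j}/(y+j)!$ for $y\geq-N$ and $1\leq j\leq N$, the entry being $0$ if $y+j<0$. Its columns are summable and linearly independent. By the Jacobi--Trudi formula, its minor on the rows $\D(\lambda)$ is $s(\lambda)$.

Let $S$ be the contraction of $\ell^2(\Z_{\geq-N})$ that sends the basis vector at $y-1$ to the one at $y$ if $y\leq x$, and to $0$ otherwise. Adding a box of content $y$ moves one point of the descent set from $y-1$ to $y$. An injection that moves each point by $0$ or $1$ preserves the order. Hence the minor of $1+zS$ with rows $\D(\Lambda)$ and columns $\D(\mu)$ is $z^{|\Lambda/\mu|}$ if $\mu\prec_x\Lambda$, and $0$ otherwise. By the Cauchy--Binet formula, the terms of~\eqref{equation:laplace} with $\ell(\Lambda)\leq N$ sum to
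\begin{equation}
\label{equation:determinant}
e^{-\theta^2}\det\bigl(V^\top(1+zS)V\bigr)=Z\det(1+zA),
\end{equation}
where
\[
Z\coloneqq e^{-\theta^2}\det(V^\top V)=\PP_\theta\bigl(\ell(\nu)\leq N\bigr),\qquad A\coloneqq U^\top SU,\qquad U\coloneqq V(V^\top V)^{-1/2}.
\]

The map $U$ is an isometry, so the $N$ eigenvalues of the real matrix $A$ have modulus at most $1$. The inequality $|1+\zeta|\leq\exp\bigl(\Re\zeta+\frac12|\zeta|^2\bigr)$ gives
\[
\det(1+zA)\leq\exp\left(z\operatorname{tr}A+\tfrac12Nz^2\right).
\]
Comparing the coefficients of $z$ in~\eqref{equation:laplace} and~\eqref{equation:determinant}, we have $Z\operatorname{tr}A\leq\theta\Fb(x)$. By~\eqref{equation:rows_poisson} we have $1-e^{-3\theta}\leq Z\leq1$, so $z\operatorname{tr}A\leq\alpha\Fb(x)+2\theta e^{-3\theta}\leq\alpha\Fb(x)+1$. Using $N\leq11\theta$ and adding~\eqref{equation:long}, we obtain
\[
\E_\theta e^{\alpha F(x)}\leq4\exp\left(\alpha\Fb(x)+\frac{6\alpha^2}\theta\right).
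\]
We may assume that $\delta\leq1$. Markov's inequality with $\alpha=\theta\delta/12$ bounds the upper tail by $4\exp(-\theta\delta^2/24)$. The lower tail follows from the symmetry in Lemma~\ref{lemma:moments}.
\end{proof}

\section{Probability of a change}
\label{section:probability}

Let $\kappa_m$ be the probability that $X_{m+1}$ and $X_{m+2}$ collide in $P(X_1\cdots X_m)$, and let $\kappa(\theta)\coloneqq\E_\theta\kappa_M$.

\subsection{Poissonised version}

For $0<u<1$, let $q(u)$ be the least integer $x$ with $\Fb(x)\geq u$. By~\eqref{equation:steps},
\begin{equation}
\label{equation:quantile}
u\leq\Fb(q(u))\leq u+\theta^{-1}.
\end{equation}
If $a<b$ collide in $T$, we set $D\coloneqq\Fb(y^+)-\Fb(y^-)$ with $y^\pm$ as in Lemma~\ref{lemma:two}\ref{two:collide}. Otherwise we set $D\coloneqq0$.

\begin{lemma}
\label{lemma:tails}
For fixed $0<a<b<1$ and $r>0$ we have
\[
\PP_\theta(a\text{ and }b\text{ collide})\leq8e^{-\theta(b-a)^2/384},\qquad\PP_\theta(D>7r)\leq32e^{-\theta r^2/96}.
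\]
\end{lemma}

\begin{proof}
The first bound is trivial if $b-a<4/\theta$. Otherwise, take $x=q\bigl(\frac{a+b}2\bigr)$. If $|F(x)-\Fb(x)|<\frac{b-a}4$ then $a<F(x)<b$ by~\eqref{equation:quantile}, so $B_T(a)\leq x<B_T(b)$. We conclude by Proposition~\ref{proposition:concentration}.

The second bound is trivial if $r<2/\theta$. Otherwise, Proposition~\ref{proposition:concentration} and~\eqref{equation:quantile} show that, outside an event of probability at most $32e^{-\theta r^2/96}$,
\[
u-r<F(q(u))<u+r\qquad\text{for all }u\in\{a\pm r,a\pm3r\}\cap(0,1).
\]
Assume this, and assume that $a$ and $b$ collide. If $a+3r<1$ then
\[
a<F(q(a+r))<a+2r<F(q(a+3r)),
\]
thus $B_T(a)\leq q(a+r)<B_T(a+2r)\leq q(a+3r)$. By Lemma~\ref{lemma:two}\ref{two:collide} we get $y^+\leq q(a+3r)$, so $\Fb(y^+)\leq a+3r+\theta^{-1}$. This last inequality is also true if $a+3r\geq1$. In the same way, if $a-3r>0$ then
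\[
q(a-3r)<B_T(a-2r)\leq q(a-r)<B_T(a),
\]
so $\Fb(y^-)\geq a-3r$, which is also true if $a-3r\leq0$. Hence $D\leq6r+\theta^{-1}\leq7r$.
\end{proof}

\begin{proposition}
\label{proposition:collision}
As $\theta\to+\infty$ we have $\kappa(\theta)=\Theta(\theta^{-1/2})$.
\end{proposition}

\begin{proof}
Integrating the first bound of Lemma~\ref{lemma:tails} over $a$ and $b$ gives the upper bound.

For the lower bound, we let $a<b$ be the letters $X_{M+1},X_{M+2}$ in increasing order, and we estimate $\E_\theta D$ in two ways. The event $D>7r$ implies a collision. Given $a$ and $b$, its probability is thus at most the geometric mean of the two bounds of Lemma~\ref{lemma:tails}. Integrating, we get $\PP_\theta(D>7r)\leq C_1\theta^{-1/2}e^{-\theta r^2/192}$ for an absolute constant $C_1$. Therefore, for any $L>0$,
\begin{equation}
\label{equation:D_upper}
\E_\theta D=7\int_0^{+\infty}\PP_\theta(D>7r)\,dr\leq\frac{7L}{\sqrt\theta}\,\kappa(\theta)+\frac{7C_1}\theta\int_L^{+\infty}e^{-u^2/192}\,du.
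\end{equation}

Now apply Proposition~\ref{proposition:weighted} conditionally on $M$, with $n=M+2$, $i=n-1$ and the deterministic function $\phi=\Fb$. By Lemma~\ref{lemma:two} we have $\Phi(\lambda^+)-\Phi(\lambda^-)=D$. With $N=\lceil10\theta\rceil$, the contents of the addable boxes of $\nu$ lie in $[-N,N]$ outside an event of probability at most $2e^{-3\theta}$, by~\eqref{equation:rows_poisson}. Hence
\[
\E_\theta D\geq\frac1N\left(\E_\theta\sum_{y,z}p_yp_z\bigl|\Fb(y)-\Fb(z)\bigr|-2e^{-3\theta}\right).
\]
Write $H(x)\coloneqq\sum_{y\leq x}p_y=\E_\theta[F(x)\mid\nu]$. Then
\[
\sum_{y,z}p_yp_z\bigl|\Fb(y)-\Fb(z)\bigr|=2\sum_x\bigl(\Fb(x+1)-\Fb(x)\bigr)H(x)\bigl(1-H(x)\bigr).
\]
By Proposition~\ref{proposition:concentration} we have $\Var\,H(x)\leq\Var\,F(x)=O(\theta^{-1})$ uniformly in $x$, so
\[
\E_\theta\bigl[H(x)(1-H(x))\bigr]=\Fb(x)\bigl(1-\Fb(x)\bigr)+O(\theta^{-1}).
\]
By~\eqref{equation:steps} we are left with a Riemann sum, which tends to $2\int_0^1u(1-u)\,du=\frac13$. Thus $\E_\theta D\geq\frac1{40\theta}$ for $\theta$ large. We choose $L$ so that the last term of~\eqref{equation:D_upper} is at most $\frac1{80\theta}$, and we obtain $\kappa(\theta)\geq(560L\sqrt\theta)^{-1}$.
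\end{proof}

\subsection{De-Poissonisation}

\begin{theorem}
\label{theorem:probability}
The sequence $(\kappa_m)_m$ is non-increasing and $\kappa_m=\Theta\bigl((m+1)^{-1/4}\bigr)$. For $1\leq i<n$,
\[
\PP\bigl(P(\sigma)\neq P(\sigma s_i)\bigr)\leq\kappa_{\max(i-1,\,n-1-i)}.
\]
If $i\in\{1,n-1\}$ then $\Delta_i\in\{0,1\}$ and $\E\Delta_i=\kappa_{n-2}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:two}, two letters $a,b$ collide in $P(u)$ if and only if $P(uab)\neq P(uba)$, and the two shapes are then at distance $\Delta=1$. This gives the last assertion for $i=n-1$. In particular $\kappa_m>0$ for all $m$, by Theorem~\ref{theorem:sum}.

By~\ref{R:knuth}, the equality $P(uab)=P(uba)$ persists when letters are added on either side. Adding letters on the left shows that $(\kappa_m)_m$ is non-increasing. Adding them on the right shows that $\PP\bigl(P(\sigma)\neq P(\sigma s_i)\bigr)\leq\kappa_{i-1}$. Reversing the word gives the bound $\kappa_{n-1-i}$, as well as the case $i=1$.

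Finally, take $m$ large. With $\theta^2=m/2$ we have $\PP_\theta(M\leq m)\geq\frac12$, so $\kappa_m\leq2\kappa(\theta)$ by monotonicity. With $\theta^2=2m$ we have $\kappa(\theta)\leq\kappa_m+\PP_\theta(M<m)\leq\kappa_m+\frac2m$, by Chebyshev's inequality. We conclude by Proposition~\ref{proposition:collision}.
\end{proof}

Since $\max(i-1,n-1-i)\geq\frac n2-1$, this proves Theorem~\ref{main:probability}.

\section{Influence of the position}
\label{section:position}

By~\eqref{equation:rows} and~\eqref{equation:W} we have $\PP(W_i>3\sqrt n)\leq2(e/3)^{6\sqrt n}$ and $W_i\leq n$. Hence, uniformly in $i$,
\begin{equation}
\label{equation:large_W}
\E\bigl[W_i^2\ind_{W_i>3\sqrt n}\bigr]=o(1).
\end{equation}
Together with Theorem~\ref{theorem:sum}, this gives $\PP(\Delta_i\neq0)\geq\bigl(\frac13-o(1)\bigr)n^{-1/2}$ at every position, as claimed in the introduction.

\subsection{Typical positions}

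The second summation formula shows that most of the transport is caused by exchanging letters whose values differ by $O(n^{-1/2})$.

\begin{lemma}
\label{lemma:second_sum}
With $g_i\coloneqq|X_{i+1}-X_i|$ we have $\sum_{i=1}^{n-1}\E[g_iW_i]\leq4\sqrt n$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^{(n)}$ and $\gamma_j\coloneqq\E\bigl[(\frac12-X_j)\rho(\lambda)\bigr]$. Given the other letters and the set $\{X_i,X_{i+1}\}$, the word $X_1\cdots X_n$ is equally likely to be $w^+$ or $w^-$. By~\eqref{equation:W},
\[
\gamma_{i+1}-\gamma_i=\E\bigl[(X_i-X_{i+1})\rho(\lambda)\bigr]=\tfrac12\E[g_iW_i],
\]
and the sum telescopes:
\[
\sum_{i=1}^{n-1}\E[g_iW_i]=2(\gamma_n-\gamma_1).
\]
For $j\in\{1,n\}$, let $\mu$ be the shape of the word with $X_j$ deleted. It is independent of $X_j$. It is obtained from $\lambda$ by removing one box (for $j=1$, reverse the word), so $0\leq\rho(\lambda)-\rho(\mu)\leq\ell(\lambda)$. Thus $|\gamma_j|\leq\frac12\E\,\ell(\lambda)\leq\sqrt n$ by~\eqref{equation:rows}.
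\end{proof}

\begin{proposition}
\label{proposition:bulk}
Let $I$ be uniform in $\{1,\dots,n-1\}$ and independent of the letters. For all $\varepsilon>0$ we have $\E\bigl[W_I\ind_{W_I\leq\varepsilon\sqrt n}\bigr]\leq8\sqrt\varepsilon$. Moreover, $\PP(W_I>\sqrt n/256)=\Theta(n^{-1/2})$ and $\E W_I^2=\Theta(\sqrt n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:second_sum} we have $\E[g_IW_I]\leq8/\sqrt n$. For any $\delta>0$, splitting according to whether $g_I\leq\delta$ gives
\[
\E\bigl[W_I\ind_{W_I\leq\varepsilon\sqrt n}\bigr]\leq\varepsilon\sqrt n\,\PP(g_I\leq\delta)+\frac{\E[g_IW_I]}\delta\leq2\varepsilon\delta\sqrt n+\frac8{\delta\sqrt n}.
\]
The choice $\delta=2/\sqrt{\varepsilon n}$ proves the first claim. For $\varepsilon=1/256$, Theorem~\ref{theorem:sum} and~\eqref{equation:large_W} then give
\[
\tfrac12-o(1)\leq\E\bigl[W_I\ind_{\sqrt n/256<W_I\leq3\sqrt n}\bigr]\leq\E W_I=1.
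\]
The other two claims follow from these inequalities and~\eqref{equation:large_W}.
\end{proof}

\subsection{End positions}

We use two more known results. The content of the $m$-th box of the growth process, divided by $\sqrt m$, converges in law to the semicircle distribution on $[-2,2]$, see~\cite{kerov}. For each $\eta>0$ there is $c>0$ such that $\PP\bigl(\lambda_1^{(m)}>(2+\eta)\sqrt m\bigr)\leq e^{-c\sqrt m}$ for $m$ large, see~\cite{seppalainen,deuschel-zeitouni}.

\begin{proposition}
\label{proposition:ends}
For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\PP(W_i>\varepsilon\sqrt n)\leq e^{-c_\varepsilon\sqrt n}$ for $i\in\{1,n-1\}$ and $n$ large.
\end{proposition}

\begin{proof}
First take $i=n-1$ and $T=P(X_1\cdots X_{n-2})$. If the shape changes, then one box moves between the contents $y^-$ and $y^+$ of Lemma~\ref{lemma:two}\ref{two:collide}. By~\ref{R:bumping}, it travels at most $y^+-y^-$ rows and at most $y^+-y^-$ columns. Reversal exchanges rows and columns, so for both end positions it suffices to bound $y^+-y^-$.

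Let $\theta^2\coloneqq n-2$, fix an integer $J\geq1$, and set $x_j\coloneqq\lfloor(-2+4j/J)\theta\rfloor$ for $0\leq j\leq J$. By the semicircle law, each difference $\Fb(x_{j+1})-\Fb(x_j)$ has a positive limit. By Proposition~\ref{proposition:concentration}, we have $F(x_j)<F(x_{j+1})$ for all $j$, outside an event whose $\PP_\theta$-probability is exponentially small in $\theta$. Conditioning on $M=n-2$ multiplies this probability by $O(\theta)$. Discarding another exponentially small event, we may also assume that $T$ has at most $(2+1/J)\theta$ rows and columns.

Then each interval $(x_j,x_{j+1}]$ contains a value of $B_T$, and $|y^\pm|\leq(2+1/J)\theta+1$. Since $(y^-,y^+)$ contains only one value of $B_T$, it contains at most one of these intervals. Hence $y^+-y^-\leq C_2(\theta/J+1)$ for an absolute constant $C_2$, and we conclude by taking $J$ large.
\end{proof}

Propositions~\ref{proposition:bulk} and~\ref{proposition:ends} together prove Theorem~\ref{main:position}.

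\appendix

\section{Inserting two letters}
\label{appendix}

We prove Lemma~\ref{lemma:two}. For~\ref{two:monotone} and the first assertion of~\ref{two:commute}, we use induction on the number of rows of $T$. Let $j_a\leq j_b$ be the columns in which $a$ and $b$ land in the first row when each is inserted alone.
\begin{itemize}
\item If $j_a=j_b$, then either both letters are appended or both bump the same entry. Thus $B_T(a)=B_T(b)$. This covers the case where $T$ is empty.
\item If $j_a<j_b$, then neither insertion changes the column in which the other letter lands, so the first row is the same for both orders. The letter $a$ bumps an entry $a'<b$. If $b$ is appended, then $B_T(a)<B_T(b)$ and only $a'$ enters the lower rows, so the insertions commute. Otherwise $b$ bumps an entry $b'>b$, and we apply the induction hypothesis to $a'<b'$ and the lower rows.
\end{itemize}
In case~\ref{two:commute}, the common final shape contains the shapes of $T\leftarrow a$ and $T\leftarrow b$. Its two new boxes thus have contents $B_T(a)$ and $B_T(b)$, which gives the second assertion.

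In case~\ref{two:collide}, the inequalities $y^-<y<y^+$ follow from~\ref{R:bumping}. If $B_T(d)>y$ then $d>b$ by~\ref{two:monotone}, so
\[
y^+=B_{T\leftarrow a}(b)\leq B_{T\leftarrow a}(d)=B_T(d),
\]
by~\ref{two:monotone} and~\ref{two:commute}. If $B_T(d)<y$ then $d<a$, so $y^-=B_{T\leftarrow b}(a)\geq B_{T\leftarrow b}(d)=B_T(d)$. \qed

\end{document}
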